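# The devil's staircase of parallel chip-firing: an exact solution by spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every finite connected graph, the number of chip-firing classes with activity $p/q\in(0,1)$ equals the number of spanning unicycles whose cycle length is divisible by $q$. We deduce that if chips are added to the stationary sandpile on the torus $(\mathbb Z/n)^d$, $d\ge2$, then the activity converges to an explicit devil's staircase with a stair at every rational height. The stairs have full measure exactly when $d\le4$. For $d=2$ the middle stair is $[23/8,33/8]$ and the order-parameter exponent is $5/8$. We also prove mode locking for two families of i.i.d. initial conditions.

## 1. Introduction

Let $G=(V,E)$ be a finite connected simple graph with $N\ge2$ vertices. A *configuration* is a vector $\sigma\in\mathbb Z^V$, and $|\sigma|=\sum_v\sigma(v)$ is its number of chips. In *parallel chip-firing*, also called the deterministic fixed-energy sandpile, at each step every vertex with $\sigma(v)\ge\deg v$ sends one chip to each neighbour. The orbit is eventually periodic, and all vertices fire equally often during a period. Their common firing frequency is the *activity* $\operatorname{act}(\sigma)\in[0,1]$.

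### Previous work

Bagnoli, Cecconi, Flammini and Vespignani [BCFV] observed numerically that on the square torus the activity, as a function of chip density, locks at rational values and forms a devil's staircase. Levine [L1] proved such a statement for complete graphs and asked for an explanation of mode locking on other graphs. Kiss, Levine and Tóthmérész [KLT] extended his theorem to dense Erdős–Rényi graphs. Trees [BG], cycles [Da] and flower graphs [FLW] have been solved and show only finitely many stairs.

On lattices of dimension at least two, stairs were known only at heights $0$, $\frac12$ and $1$. The middle stair follows from the recent theorem of Wang and Lannan [WL] that $2|E|-N<|\sigma|<2|E|$ forces period two. The end of the bottom stair is the threshold density studied in [FLW, L2]. To my knowledge, neither another stair nor the existence of a limiting activity diagram had been proved on these lattices.

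### Results for all graphs

Write $\Delta g(v)=\sum_{w\sim v}(g(v)-g(w))$. A *class* is a coset of $\Delta\mathbb Z^V$ in $\mathbb Z^V$. The activity depends only on the class (Lemma 5; compare [CL]). A *unicycle* is a choice of one arrow from each vertex to a neighbour such that the arrows contain exactly one directed cycle. Cycles of length two are allowed.

**Theorem 1.** *Let $p/q\in(0,1)$ be in lowest terms. The number of classes with activity $p/q$ equals the number of unicycles whose cycle length is divisible by $q$.*

Thus $p/q$ occurs as an activity if and only if $q=2$ or $G$ has a cycle of length divisible by $q$. In particular $q\le N$, although periods can be superpolynomial in $N$ [KNTG].

Fix a root $r\in V$. The sandpile group $K=\mathbb Z^V/(\Delta\mathbb Z^V+\mathbb Z\delta_r)$ has order $\kappa$, the number of spanning trees. A class is specified by its image $x\in K$ and its number of chips $m\in\mathbb Z$, and its activity is nondecreasing in $m$. Define the thresholds
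$$M_a(x)=\min\{m:\operatorname{act}(x,m)\ge a\},\qquad M_{a+}(x)=\min\{m:\operatorname{act}(x,m)>a\},$$
for $a\in(0,1]$ and $a\in[0,1)$ respectively.

Let $\Lambda_G$ be one plus the distance, in a uniform spanning tree, between the ends of an independent uniform edge of $G$.

**Theorem 2.** *For $x$ uniform in $K$,*
$$\mathbb E M_a=|E|-\frac{N-1}2+2|E|\,\mathbb E\,\frac{\lceil a\Lambda_G\rceil-\frac12}{\Lambda_G}.\tag{1}$$
*For fixed $a$, along any sequence of graphs of bounded degree with $N\to\infty$, we have $\mathbb E|M_a-\mathbb EM_a|=o(N)$. Both statements hold for $M_{a+}$, with $\lfloor a\Lambda_G\rfloor+1$ in place of $\lceil a\Lambda_G\rceil$.*

So on large bounded-degree graphs, the activity diagram of a typical class is determined by the lengths of the cycles that edges close in the uniform spanning tree.

### Results for the torus

Call a random configuration *equidistributed* if its image in $K$ is uniform. A uniformly random class with a prescribed number of chips is one example.

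For the main example, take the stationary state of the abelian sandpile with sink $r$, that is, a uniform recurrent configuration. Make $r$ an ordinary vertex, and add chips in any way independent of that state, for instance uniformly at random. The result is nonnegative. It is equidistributed because recurrent configurations represent each element of $K$ exactly once [Dh].

Let $F$ be the uniform spanning forest of $\mathbb Z^d$, and put $\Lambda=1+\operatorname{dist}_F(0,e_1)\in\{2,4,6,\dots,\infty\}$. Define
$$Z(a)=d-\frac12+2d\;\mathbb E\,\frac{\lceil a\Lambda\rceil-\frac12}{\Lambda},\qquad s(\zeta)=\sup\{a\in(0,1]:Z(a)\le\zeta\}.$$
The ratio is read as $a$ when $\Lambda=\infty$, and $\sup\emptyset=0$.

**Theorem 3.** *Let $d\ge2$. Let $\sigma_n$ be equidistributed configurations on $(\mathbb Z/n)^d$ with $|\sigma_n|/n^d\to\zeta$ in probability.*

1. *We have $\operatorname{act}(\sigma_n)\to s(\zeta)$ in probability. If $s$ is constant near $\zeta$, then $\operatorname{act}(\sigma_n)=s(\zeta)$ with probability tending to one.*
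2. *The function $s$ is a devil's staircase: it is continuous, nondecreasing, and locally constant on a dense open set. Every reduced fraction $p/q\in(0,1)$ has a stair, of width*
$$2d\sum_{k\ge1}\frac{\mathbb P(\Lambda=kq)}{kq}>0.$$
3. *The set $\{\zeta:s(\zeta)\notin\mathbb Q\}$ has Lebesgue measure $2d\,\mathbb P(\Lambda=\infty)$. This is zero for $d\le4$ and positive for $d\ge5$.*
4. *For $d=2$, the bottom stair ends at $17/8$, the middle stair is $[23/8,33/8]$, and the top stair starts at $39/8$. Moreover*
$$s(17/8+y)=y^{5/8+o(1)}\qquad(y\downarrow0).$$
*For $d\ge5$, $s(Z(0+)+y)\sim y/(2d\,\mathbb P(\Lambda=\infty))$.*

The stationary sandpile sits at the foot of this staircase. Indeed, let $\eta$ be recurrent with $\eta(r)=0$. Then $\eta+(2d-1)\delta_r$ is stable, while $\eta+2d\,\delta_r$ fires forever by the burning test [Dh]. Hence $|\eta|=M_{0+}-2d$, and adding chips to $\eta$ traces the whole staircase.

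Mode locking does not require equidistribution.

**Theorem 4.** *Work on $(\mathbb Z/n)^d$.*

1. *Let $2\le d\le4$, $\zeta\in\mathbb R$ and $\varepsilon>0$. For every sufficiently large fixed integer $h$, the configuration $\sigma$ with i.i.d. entries $\mathrm{Poisson}(\zeta+h)-h$ satisfies $\mathbb P(|\operatorname{act}(\sigma)-s(\zeta)|>\varepsilon)\to0$ as $n\to\infty$. If $s$ is constant near $\zeta$, this also holds with $\varepsilon=0$.*
2. *Let $d\ge2$. Let $\mu$ be a law on $\mathbb Z$ with finite mean less than $d$, and suppose that $\theta\le\mu(k+1)/\mu(k)\le1/\theta$ for all $k$ and some $\theta\in(0,1)$. Start from i.i.d. entries of law $\mu$, drop chips at each site at rate one, and let $\sigma_\zeta$ be the configuration at time $\zeta$. For every rational $a\in(0,1)$,*
$$\liminf_{n\to\infty}\mathbb E\,\operatorname{Leb}\{\zeta\ge0:\operatorname{act}(\sigma_\zeta)=a\}>0.$$

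In part 2, $\mu$ may be arbitrarily close to the point mass at $0$ in total variation. The case of Poisson chips on an exactly empty background is not settled here. Simulations place its threshold near $2.125288$ rather than $17/8$ [FLW], so its diagram is not expected to equal $s$ exactly.

## 2. Certificates for the activity

Given real weights $c(v,w)$ on directed edges and a function $\varphi:V\to\mathbb R$, set
$$L_c\varphi(v)=\sum_{w\sim v}\big\lceil\varphi(v)-\varphi(w)+c(v,w)\big\rceil,\qquad \mathcal A(c)=\{\sigma:\sigma\ge L_c\varphi\text{ for some }\varphi\}.$$
We identify a number $a$ with the constant weight $a$.

Adding a constant to $\varphi$ does not change $L_c\varphi$, and $L_c(\varphi+g)=L_c\varphi+\Delta g$ for $g\in\mathbb Z^V$. Thus $\mathcal A(c)$ is a union of classes. It is closed under adding chips, and it shrinks as $c$ increases.

**Lemma 5.** *For $0<a\le1$, $\operatorname{act}(\sigma)\ge a$ if and only if $\sigma\in\mathcal A(a)$.*

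These certificates resemble periodic schedules for token games on graphs (see [Y]). The choice of extremal times in the second half of the proof also appears in [WL].

*Proof.* Let $u_t(v)$ count the firings of $v$ in the first $t$ steps. The configuration at time $t$ is $\sigma-\Delta u_t$, so
$$u_{t+1}(v)\ge\min\Big\{u_t(v)+1,\ \Big\lfloor\frac{\sigma(v)+\sum_{w\sim v}u_t(w)}{\deg v}\Big\rfloor\Big\}.$$

Suppose $\sigma\ge L_a\varphi$, normalized so that $\varphi\le0$. Put $g_t(v)=\lfloor at+\varphi(v)\rfloor$. Then $g_{t+1}\le g_t+1$ and
$$g_{t+1}(v)-g_t(w)\le\lceil\varphi(v)-\varphi(w)+a\rceil.$$
Summing over $w\sim v$ gives $\deg v\cdot g_{t+1}(v)\le\sigma(v)+\sum_{w\sim v}g_t(w)$. By induction $u_t\ge g_t$, so $\operatorname{act}(\sigma)\ge a$.

Conversely, let $b=\operatorname{act}(\sigma)\ge a$. For some $t_0$, all the sequences $(u_t(v)-bt)_{t\ge t_0}$ are periodic. Let $\varphi(v)$ be the maximum of the sequence at $v$.

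Fix $v$ and a time $t>t_0$ attaining this maximum. Since $b>0$, the vertex $v$ fired between times $t-1$ and $t$. Therefore
$$\sigma(v)\ge\sum_{w\sim v}\big(u_t(v)-u_{t-1}(w)\big).$$
Each summand is an integer and is at least $\varphi(v)-\varphi(w)+b$. Hence $\sigma\ge L_b\varphi\ge L_a\varphi$. ∎

Define $M_c(x)=\inf\{m:(x,m)\in\mathcal A(c)\}$. This is nondecreasing in $c$, and for constant weights in $(0,1]$ it agrees with the earlier definition.

## 3. Thresholds and spanning trees

Call $c$ *generic* if its $2|E|$ entries, together with $1$, are linearly independent over $\mathbb Q$.

Orient each spanning tree $T$ towards $r$. Let $\varphi_T(v)$ be minus the total weight of the path from $v$ to $r$. Put $\sigma_T=L_c\varphi_T$, and let $x_T$ be its image in $K$.

The next result plays, at every level of activity, the role that the burning bijection [MD] plays at level zero.

**Proposition 6.** *For generic $c$, the map $T\mapsto x_T$ is a bijection from spanning trees to $K$, and $M_c(x_T)=|\sigma_T|$.*

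*Proof.* We first prove a maximum principle:
$$\text{if }L_c\psi\le\sigma_T\text{ off }r,\text{ then }\psi-\varphi_T\text{ attains its maximum at }r.\tag{2}$$
Suppose $v\ne r$ is a maximizer. Each term of $L_c\psi(v)$ is at least the corresponding term of $L_c\varphi_T(v)$. Since $L_c\psi(v)\le L_c\varphi_T(v)$, corresponding terms are equal. For the parent $w$ of $v$ we have $\varphi_T(v)-\varphi_T(w)+c(v,w)=0$. Hence $\psi(v)-\psi(w)+c(v,w)\le0$, and $w$ is also a maximizer. Following parents proves (2).

Under the hypothesis of (2), it follows that $L_c\psi(r)\ge\sigma_T(r)$. So $\sigma_T-\delta_r\notin\mathcal A(c)$, while $\sigma_T\in\mathcal A(c)$. Thus $M_c(x_T)=|\sigma_T|$.

Now suppose $x_T=x_{T'}$. Then $|\sigma_T|=|\sigma_{T'}|$, so $\sigma_T=\sigma_{T'}+\Delta g$ with $g\in\mathbb Z^V$. Applying (2) to each tree shows that $\varphi_{T'}+g-\varphi_T$ attains both its maximum and its minimum at $r$. It therefore equals the integer $g(r)$ everywhere, and $\varphi_T\equiv\varphi_{T'}\pmod 1$. By genericity each vertex has the same path to $r$ in both trees, so $T=T'$.

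The map is injective, and $|K|=\kappa$ makes it bijective. ∎

By monotonicity, $M_c$ is now finite for every $c$.

Write $|\sigma_T|=\sum_{e\in E}W_e$, where for $e=\{v,w\}$,
$$W_e=\lceil y_e+c(v,w)\rceil+\lceil-y_e+c(w,v)\rceil,\qquad y_e=\varphi_T(v)-\varphi_T(w).$$
If all weights lie in $(0,1)$, then $W_e\in\{1,2,3\}$. For a tree edge,
$$W_e=\lceil c(v,w)+c(w,v)\rceil.\tag{3}$$

For the other edges, the contributions telescope around cycles. Let $H$ be a connected spanning subgraph with exactly one cycle $\gamma=(v_0,\dots,v_\ell=v_0)$. Choose $v_0$ to be the *entry vertex*, the vertex of $\gamma$ nearest to $r$ in $H$. Put
$$\alpha_j=\sum_{k=1}^{j}c(v_k,v_{k-1}),\qquad\beta_j=\sum_{k=j}^{\ell-1}c(v_k,v_{k+1}).$$
In the tree obtained by deleting $e_i=\{v_{i-1},v_i\}$, we have $\varphi_T(v_{i-1})-\varphi_T(v_i)=\beta_i-\alpha_{i-1}$. Therefore
$$W_{e_i}(H-e_i)=\lceil\beta_{i-1}-\alpha_{i-1}\rceil+\lceil\alpha_i-\beta_i\rceil.\tag{4}$$
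Given $c$, this depends only on $e_i$, the cycle and its entry vertex.

For $0<i<\ell$, genericity gives $\alpha_i-\beta_i\notin\mathbb Z$, so $\lceil\alpha_i-\beta_i\rceil+\lceil\beta_i-\alpha_i\rceil=1$. Summing (4) yields
$$\sum_{e\in\gamma}W_e(H-e)=\lceil c(\gamma^+)\rceil+\lceil c(\gamma^-)\rceil+\ell-1,\tag{5}$$
where $c(\gamma^\pm)$ are the total weights of the two orientations of $\gamma$.

For a unicycle $U$, let $\ell(U)$ and $c(U)$ be the length and weight of its cycle. Let $U_\ell$ count the unicycles with cycle length $\ell$. Those with $\ell=2$ correspond to pairs $(T,e)$ with $e\in T$, so $U_2=(N-1)\kappa$. Each subgraph $H$ above gives two unicycles. Proposition 6, (3) and (5) now give
$$\sum_{x\in K}M_c(x)=\sum_U\lceil c(U)\rceil+\sum_{\ell\ge3}\frac{\ell-1}2\,U_\ell.\tag{6}$$

**Proof of Theorem 1 and formula (1).** The function $b\mapsto M_b(x)$ is nondecreasing and integer valued. By its definition through the activity, its left limit at $a$ is $M_a(x)$ and its right limit is $M_{a+}(x)$.

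Since $K$ is finite, $M_c=M_a$ whenever all weights are slightly below $a$. Likewise $M_c=M_{a+}$ whenever all weights are slightly above $a$. In these two cases $\lceil c(U)\rceil$ equals $\lceil a\ell(U)\rceil$ and $\lfloor a\ell(U)\rfloor+1$ respectively.

Taking such weights to be generic, (6) shows that the number of classes with activity $a\in(0,1)$ is
$$\sum_{x\in K}\big(M_{a+}(x)-M_a(x)\big)=\#\{U:a\,\ell(U)\in\mathbb Z\}.$$
This proves Theorem 1.

Mark an arrow $(v,w)$ on the cycle of a unicycle with cycle length $\ell$, and delete it. What remains is a spanning tree in which $v$ and $w$ are at distance $\ell-1$. This operation is reversible, so
$$\ell\,U_\ell=2|E|\,\kappa\,\mathbb P(\Lambda_G=\ell).\tag{7}$$
The last sum in (6) therefore equals $|E|\kappa-\frac12\sum_{\ell\ge2}U_\ell-\frac12(N-1)\kappa$. Dividing (6) by $\kappa$ gives (1) and its version for $M_{a+}$. ∎

## 4. Concentration

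We finish the proof of Theorem 2. We use negative correlation for the uniform spanning tree [FM]: for disjoint edge sets $P$ and $P'$,
$$\mathbb P(P\cup P'\subset T)\le\mathbb P(P\subset T)\,\mathbb P(P'\subset T).\tag{8}$$
We treat $M_a$. For $M_{a+}$, use an interval to the right of $a$ in what follows.

**Random weights.** Fix an integer $Q$. Choose an interval $I=(a-\delta,a)\subset(0,1)$, with $\delta\le1/Q$, containing no fraction with denominator at most $Q$. Let the weights $c(v,w)$ be i.i.d. uniform in $I$ and independent of $x$. They are almost surely generic, and $M_c\le M_a$.

If $\ell(U)\le Q$, then $\lceil c(U)\rceil=\lceil a\ell(U)\rceil$. Otherwise the two differ by at most $\delta\ell(U)+1\le2\ell(U)/Q$. By (6) and (7),
$$\mathbb E|M_a-M_c|\le4|E|/Q.\tag{9}$$
Since $Q$ is arbitrary, it suffices to show that $\operatorname{Var}M_c=o(N^2)$ for fixed $I$. By Proposition 6, $M_c$ has the law of $\sum_eW_e$, where $T$ is a uniform spanning tree independent of $c$.

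Let $P_e$ be the path in $T$ joining the ends of $e$. Fix an integer $J\ge1$. Call $e$ *long* if $|P_e|>2J$, and *short* otherwise.

For $e\in T$ put $\overline W_e=W_e$. For $e\notin T$, let $\overline W_e$ be the right side of (5) for the cycle $P_e+e$, divided by its length. Let $W_\infty=1+2b$, where $b$ is the midpoint of $I$. Then
$$\sum_eW_e=|E|\,W_\infty+S_1+S_2+S_3,$$
where
$$S_1=\sum_{e\text{ long}}(W_e-W_\infty),\quad S_2=\sum_{e\text{ short}}(W_e-\overline W_e),\quad S_3=\sum_{e\text{ short}}(\overline W_e-W_\infty).$$
All summands are uniformly bounded. Implied constants below may depend on the degree bound.

**The sum $S_1$.** A signed sum of at least $J$ independent uniform variables on $I$ is, modulo one, within total variation distance $\epsilon_J$ of uniform, where $\epsilon_J\to0$ as $J\to\infty$.

Condition on $T$, and take long edges $e,f$ at distance more than $2J$ in $G$. At least two of the sets
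$$P_e\setminus P_f,\qquad P_f\setminus P_e,\qquad P_e\cap P_f$$
have at least $J$ edges. This is clear if the intersection has fewer than $J$ edges. Otherwise the first two sets together contain a path from an end of $e$ to an end of $f$, so one of them has at least $J$ edges.

The intersection of two paths in a tree is a path. Hence $(y_e,y_f)=(X_1+X_3,\,X_2\pm X_3)$, where the $X_i$ are independent signed sums of weights over the three sets. If any two of the $X_i$ were uniform modulo one, this pair would be uniform on $(\mathbb R/\mathbb Z)^2$. So the pair is within $2\epsilon_J$ of uniform. It is also independent of the four weights on $e$ and $f$.

The variable $W_e$ depends on $y_e$ only modulo one, and has mean $W_\infty$ when $y_e$ is uniform. Thus $\mathbb E[(W_e-W_\infty)(W_f-W_\infty)\mid T]=O(\epsilon_J)$, and
$$\mathbb ES_1^2=O(\epsilon_JN^2)+O_J(N).$$

**The sum $S_2$.** Condition on $c$ and expand the square. Only non-tree edges contribute. Pairs of short edges whose cycles share a vertex contribute $O_J(N)$.

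Group the remaining triples $(T,e,f)$ according to the graph $T+e+f$ and the ordered pair of its two vertex-disjoint cycles. Within a group, $e$ and $f$ range freely over their respective cycles. The entry vertices stay fixed, because this graph has no third cycle. By (4), the sum of $(W_e-\overline W_e)(W_f-\overline W_f)$ over the group factorizes. By (5), both factors vanish. Hence $\mathbb ES_2^2=O_J(N)$.

**The sum $S_3$.** Each of $\sum_{\text{short}}\overline W_e$ and $\sum_{\text{short}}W_\infty$ is a sum over pairs $(e,P)$, where $P$ is a path of length at most $2J$ joining the ends of $e$. The summand is $\mathbf 1\{P\subset T\}$ times a bounded nonnegative function of the weights on $P\cup\{e\}$. By (8), summands on disjoint edge sets have nonpositive covariance. Hence $\operatorname{Var}S_3=O_J(N)$.

Letting $N\to\infty$ and then $J\to\infty$ gives $\operatorname{Var}M_c=o(N^2)$. Together with (9), this proves Theorem 2. ∎

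## 5. The torus: proof of Theorem 3

Here $N=n^d$ and $|E|=dN$. We use the following standard facts [P, BLPS].

- The free and wired spanning forests of $\mathbb Z^d$ coincide. Consequently the uniform spanning tree of the torus converges locally to $F$.
- The forest $F$ is a single one-ended tree for $2\le d\le4$, and is disconnected for $d\ge5$.
- In a finite graph, the tree path between two vertices has the law of the loop-erased random walk between them.
- For $d=2$, the planar dual $F^*$ has the law of a translate of $F$.

**Limits of the thresholds.** Local convergence gives $\mathbb P(\Lambda_G=\ell)\to\mathbb P(\Lambda=\ell)$ for each finite $\ell$. The ratio in (1) differs from $a$ by at most $1/\Lambda_G$. So Theorem 2 gives
$$M_a/N\to Z(a),\qquad M_{a+}/N\to Z(a+)\qquad\text{in }L^1.\tag{10}$$

**Part 2.** By dominated convergence, $Z$ is left-continuous, and its jump at $p/q$ is the stated sum. For every even $\ell$ there is a self-avoiding path of length $\ell-1$ from $0$ to $e_1$. Random walk follows this path with probability $(2d)^{1-\ell}$, so $\mathbb P(\Lambda=\ell)\ge(2d)^{1-\ell}$.

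Thus $Z$ jumps at every rational in $(0,1)$ and is strictly increasing. Its generalized inverse $s$ is therefore continuous, with $s^{-1}(a)=[Z(a),Z(a+)]$ for $0<a<1$. On any interval, either $s$ is constant or the interval contains a whole stair. So $s$ is locally constant on a dense open set.

**Part 1.** We have $\operatorname{act}(\sigma_n)\ge a$ exactly when $|\sigma_n|\ge M_a$, and $\operatorname{act}(\sigma_n)>a$ exactly when $|\sigma_n|\ge M_{a+}$.

If $0<a<s(\zeta)$, then $Z(a)<\zeta$. If $s(\zeta)<a\le1$, then $Z(a)>\zeta$. So (10) gives convergence in probability. If $Z(a)<\zeta<Z(a+)$, then (10) gives $\operatorname{act}(\sigma_n)=a$ with probability tending to one. The cases $\zeta<Z(0+)$ and $\zeta>Z(1)$ are the same.

**Part 3.** We have $Z(1)-Z(0+)=2d\,\mathbb E[1-1/\Lambda]$. There are $\ell-1$ values $a\in(0,1)$ with $a\ell\in\mathbb Z$. Hence the stairs with heights in $(0,1)$ have total length $2d\,\mathbb E[1-1/\Lambda;\ \Lambda<\infty]$. The difference is $2d\,\mathbb P(\Lambda=\infty)$. By symmetry, it vanishes exactly when $F$ is almost surely connected.

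**Part 4.** By (7), $\mathbb E[1/\Lambda_G]$ is the number of unicycles divided by $2|E|\kappa$. Its limit $\mathbb E[1/\Lambda]$ is the looping rate of loop-erased random walk. On $\mathbb Z^2$ this equals $5/16$ ([PPR, KeW]; see [KaW] for this formulation). Since $\Lambda$ is even,
$$Z(0+)=\tfrac32+\tfrac58,\qquad Z(\tfrac12)=\tfrac72-\tfrac58,\qquad Z(\tfrac12+)=\tfrac72+\tfrac58,\qquad Z(1)=\tfrac{11}2-\tfrac58.$$

In every dimension,
$$Z(a)-Z(0+)=2d\,\mathbb E\,\frac{\lceil a\Lambda\rceil-1}{\Lambda}.$$
Dividing by $a$ and using dominated convergence proves the claim for $d\ge5$. The integrand vanishes when $\Lambda\le1/a$ and otherwise lies in $[a/2,a]$. Therefore
$$Z(a)-Z(0+)\asymp a\,\mathbb P(\Lambda>1/a).$$
For $d=2$ it remains to prove that $\mathbb P(\Lambda>t)=t^{-3/5+o(1)}$. This gives $Z(a)-Z(0+)=a^{8/5+o(1)}$, which inverts to the claim.

Barlow, Croydon and Kumagai [BCK, Theorem 1.6] prove that for distinct $v,w\in\mathbb Z^2$ and $\lambda\ge2$,
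$$\mathbb P\big(\operatorname{dist}_F(v,w)<\lambda^{-1}\|v-w\|_\infty^{5/4}\big)\le Ce^{-\lambda^4/C},$$
$$\mathbb P\big(\operatorname{dist}_F(v,w)\ge\lambda\|v-w\|_\infty^{5/4}\big)\le C(\log\lambda)^C\lambda^{-3/5}.$$
The second estimate is the upper bound we need.

For the lower bound, put $t_R=(R/2)^{5/4}/\log R$. By the first estimate and a union bound, the following holds in both $F$ and $F^*$ with probability tending to one: any two vertices of $[-3R,3R]^2$ at sup-distance at least $R/2$ have tree distance at least $t_R$. Work on this event.

Let $o$ be a dual vertex next to the origin. The infinite ray of $F^*$ from $o$ has a segment that crosses, and stays within, the annulus $R\le\|\cdot-o\|_\infty\le2R$. This segment has at least $t_R$ edges.

Each of these edges crosses a primal edge $e\notin F$. The ray crosses the cycle $P_e+e$ exactly once, so that cycle surrounds $o$. Hence $P_e$ contains a vertex at sup-distance $\lceil R/2\rceil$ from an end of $e$, and $|P_e|\ge t_R$.

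So at least $t_R$ edges of the box have $|P_e|\ge t_R$. Taking expectations gives $CR^2\,\mathbb P(\Lambda>t_R)\ge t_R$, which is the required lower bound. ∎

## 6. Independent initial conditions

### Proof of Theorem 4(1)

We first strengthen (10).

**Lemma 7.** *Let $2\le d\le4$ and $\delta>0$, and fix $a$. There is $c_0>0$ such that for large $n$ and uniform $x\in K$,*
$$\mathbb P\big(|M_a-Z(a)N|>\delta N\big)\le e^{-c_0N}.$$
*The same holds for $M_{a+}$ and $Z(a+)$.*

*Proof.* For each $n$, fix generic weights in $(0,1)$ such that $M_c$ is the threshold in question. Deleting the edges of $P_e$ from $T$ leaves one component for each vertex of $P_e$. Call $e$ *good* if:

- the path $P_e$, and all but one of these components, lie within distance $R$ of $e$;
- the root $r$ is at distance more than $R$ from $e$.

For a good edge, the exceptional component contains $r$, so it identifies the entry vertex. By (3) and (4), both $\mathbf 1\{e\text{ good}\}$ and $W_e\mathbf 1\{e\text{ good}\}$ are determined by $T$ within distance $R+1$ of $e$.

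Let $X=\sum_{e\text{ good}}W_e$, and let $Y$ count the other edges. Then $X\le|\sigma_T|\le X+3Y$. Since $F$ is connected and one-ended, we can fix $R$ so that $\mathbb EY\le\delta N/20$ for all large $n$.

Both $X$ and $Y$ are Lipschitz functions of the edge set of $T$, with a constant depending only on $R$ and $d$. Pemantle and Peres [PP] prove that every $1$-Lipschitz function $f$ of a uniform spanning tree satisfies
$$\mathbb P(|f-\mathbb Ef|\ge t)\le2e^{-t^2/(8N)}.$$
Apply this to $X$ and $Y$, and use Proposition 6 and (10). ∎

Now let $\nu$ be the law on $K$ induced by i.i.d. entries $\mathrm{Poisson}(\lambda)-h$, where $\lambda=\zeta+h$. We use Fourier analysis on $K$, as in [JLP].

The characters of $K$ are given by the vectors $\xi\in(-\frac12,\frac12]^V$ with $\xi(r)=0$ and $z:=\Delta\xi\in\mathbb Z^V$. The vector $z$ determines $\xi$, and $\|z\|_2\le4d\|\xi\|_2$. Since $1-\cos2\pi t\ge8t^2$ for $|t|\le\frac12$,
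$$|\hat\nu(\xi)|^2=\exp\Big(-2\lambda\sum_v\big(1-\cos2\pi\xi(v)\big)\Big)\le e^{-\lambda\|z\|_2^2/d^2}.$$
By Cauchy–Schwarz and Parseval, every $B\subset K$ satisfies
$$\nu(B)^2\le\frac{|B|}{\kappa}\sum_\xi|\hat\nu(\xi)|^2\le\frac{|B|}{\kappa}\Big(\sum_{k\in\mathbb Z}e^{-\lambda k^2/d^2}\Big)^N.$$
The last sum tends to $1$ as $\lambda\to\infty$. So for sufficiently large fixed $h$, the exceptional set in Lemma 7 has $\nu$-measure tending to zero.

Also $|\sigma|/N\to\zeta$ in probability. For given $\zeta$ and $\varepsilon$, the proof of Theorem 3(1) uses at most two thresholds, each to a fixed accuracy $\delta$. That proof therefore applies. ∎

### Proof of Theorem 4(2)

We use an enhancement argument in the style of Aizenman and Grimmett [AG]. Let $a=p/q$. For each $n$, choose $\epsilon\in(0,1-a)$ so small that $\mathcal A(a+\epsilon)=\{\operatorname{act}>a\}$.

For $S\subset V$, write $L_S$ and $\mathcal A_S$ for the operator and event with weights $c(v,w)=a+\epsilon\mathbf 1_S(v)$. Thus $\mathcal A_\emptyset=\{\operatorname{act}\ge a\}$ and $\mathcal A_V=\{\operatorname{act}>a\}$.

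In this proof $r$ denotes an arbitrary vertex. For large $n$, it lies on a directed cycle $\gamma$ of length $2q$.

**Lemma 8.** *Suppose $\sigma\notin\mathcal A_S$ and $\sigma+\delta_r\in\mathcal A_S$. Put $S'=S\setminus\gamma$. There is $\sigma'\in\mathcal A_{S'}\setminus\mathcal A_{S'\cup\{r\}}$ that agrees with $\sigma$ off $\gamma$ and differs from it by at most $6d$ at each vertex of $\gamma$.*

*Proof.* Prescribe values on a nonempty set $B\subset V$, and consider the extensions $\psi$ satisfying $L_S\psi\le\sigma$ off $B$. This family is closed under pointwise maxima. It is closed under limits because the ceiling is lower semicontinuous. It is bounded above, by the maximum principle, because $\Delta\psi\le L_S\psi\le\sigma$ off $B$. So if it is nonempty, it has a largest element.

Let $\varphi$ be the largest extension of $\varphi(r)=0$. It exists, and satisfies $L_S\varphi(r)\le\sigma(r)+1$, because $\sigma+\delta_r\in\mathcal A_S$. Since $\sigma\notin\mathcal A_S$, equality holds. For $v\ne r$ we have $L_S\varphi(v)>\sigma(v)-2d$, since otherwise $\varphi(v)$ could be raised by one. Thus $|L_S\varphi-\sigma|\le2d$ at every vertex.

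Because $2qa\in\mathbb Z$, we can choose $g$ on $\gamma$ such that $\varphi\le g<\varphi+1$ and
$$g(v)-g(w)+a\in\mathbb Z\quad\text{for each directed edge }(v,w)\text{ of }\gamma.\tag{11}$$
Extending $g$ by $\varphi$ is admissible, so $g$ has a largest extension $\varphi'\ge\varphi$. The function $\max(\varphi,\varphi'-1)$ equals $\varphi$ on $\gamma$ and is an admissible extension of $\varphi(r)=0$. Hence $\varphi'\le\varphi+1$.

Set $\sigma'=L_{S'}\varphi'$ on $\gamma$ and $\sigma'=\sigma$ elsewhere. Each term of $L_{S'}\varphi'$ differs by at most two from the corresponding term of $L_S\varphi$. This gives the bound $6d$. Off $\gamma$ the operators for $S$, $S'$ and $S'\cup\{r\}$ agree, so $\sigma'\in\mathcal A_{S'}$.

Suppose that $L_{S'\cup\{r\}}\psi\le\sigma'$. Normalize $\psi$ so that $\max_\gamma(\psi-\varphi')=0$. Then $\max(\psi,\varphi')$ is an admissible extension of $g$, so $\psi\le\varphi'$ everywhere.

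Let $v\in\gamma$ satisfy $\psi(v)=\varphi'(v)$. Each term of $L_{S'\cup\{r\}}\psi(v)$ is at least the corresponding term of $L_{S'}\varphi'(v)=\sigma'(v)$, so corresponding terms are equal. Let $w$ be the successor of $v$ on $\gamma$. By (11), equality of the terms for $w$ forces both $\psi(w)=\varphi'(w)$ and $v\ne r$. Following $\gamma$ we eventually reach $r$, a contradiction. ∎

Let $S$ contain each vertex independently with probability $t$, and set $f(\zeta,t)=\mathbb P(\sigma_\zeta\in\mathcal A_S)$. Differentiating the product measure gives
$$\partial_\zeta f=\sum_r\mathbb P\big(\sigma_\zeta\notin\mathcal A_S,\ \sigma_\zeta+\delta_r\in\mathcal A_S\big),\qquad-\partial_tf=\sum_r\mathbb P\big(\sigma_\zeta\in\mathcal A_{S\setminus\{r\}}\setminus\mathcal A_{S\cup\{r\}}\big).$$

For each $r$, the map $(\sigma,S)\mapsto(\sigma',S')$ of Lemma 8 is at most $(24d+2)^{2q}$-to-one. The ratio bounds on $\mu$ survive convolution with a Poisson law. So for $t\le\frac12$, the image of a pair has at least $\theta^{12dq}$ times the probability of that pair. Hence
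$$\partial_\zeta f\le-C\,\partial_tf\qquad(0\le t\le\tfrac12),$$
with $C$ depending only on $d$, $q$ and $\theta$.

It follows that $f(\zeta+t/C,\,t)$ is nonincreasing on $[0,\frac12]$. With $\omega=1/(2C)$,
$$\mathbb P(\operatorname{act}(\sigma_{\zeta+\omega})>a)=f(\zeta+\omega,1)\le f(\zeta+\omega,\tfrac12)\le f(\zeta,0)=\mathbb P(\operatorname{act}(\sigma_\zeta)\ge a).$$

Let $\zeta^-$ and $\zeta^+$ be the first times at which the activity reaches $a$ and exceeds $a$. We have shown that $\mathbb P(\zeta^+>\zeta+\omega)\ge\mathbb P(\zeta^->\zeta)$ for all $\zeta\ge0$. Integrating gives
$$\mathbb E\zeta^+\ge\mathbb E\zeta^-+\omega\,\mathbb P(\zeta^->0).$$
Since $W_e\in\{1,2,3\}$, all thresholds lie between $|E|$ and $3|E|$. So both expectations are finite. As $\mu$ has mean less than $d$, the law of large numbers also gives $\mathbb P(\zeta^->0)\to1$. Therefore $\liminf_n\mathbb E(\zeta^+-\zeta^-)\ge\omega>0$. ∎
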